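\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\pv}{\mathbf{P}(\V)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Units and automorphisms of Drinfeld half-spaces over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

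\begin{abstract}
We give a short elementary proof of a theorem of R\'emy, Thuillier and Werner: all automorphisms of Drinfeld's half-space over a finite field $k$ are projective linear and defined over $k$, even after extension of scalars. The proof takes place in the lattice of invertible functions and requires no blow-up.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to compute the automorphism group of a Drinfeld half-space by elementary algebra. Let $\V$ be a finite-dimensional vector space over a finite field $k$, and let $\Omega(\V)$ be the affine variety obtained by deleting the $k$-rational hyperplanes from $\pv$. R\'emy, Thuillier and Werner proved in \cite{RTW} that $\Omega(\V)$ has automorphism group $\PGL(\V)$ over every extension of $k$. This settled a question from \cite[p.~338]{DOR}.

Their proof first extends an automorphism, by means of Berkovich spaces, to the iterated blow-up of $\pv$ along all rational linear subspaces. It then descends to $\pv$ using Chow groups and induction on the dimension. The extension step was reproved by Kurul and Werner \cite{KW} with Bergman fans, and by Langer \cite{Langer} with the ampleness of the log canonical divisor of the blow-up. Recently Muller \cite{Muller} generalized the theorem to Coxeter varieties, combining Langer's method with intersection theory and a theorem of Tits on buildings. All these arguments rest on the geometry of a compactification with normal crossing boundary.

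We work instead with the group $\Lambda$ of invertible functions modulo constants. It is a root lattice of type $\A$, whose roots are the quotients of two independent rational linear forms. An automorphism which preserves the roots is linear (Proposition \ref{prop-roots}). A logarithmic derivative shows that the automorphism group acts on $\Lambda$ through a finite group (Proposition \ref{prop-finite}), so it preserves a positive definite quadratic form. Since $\PGL(\V)$ is transitive on the roots, this form is a multiple of the standard one (Lemma \ref{lemma-average}). The roots are its shortest non-zero vectors, and the theorem follows.

The ingredients are familiar. The action of automorphisms on $\Lambda$ is already used in \cite{RTW} and \cite{KW}. The finite set of functions omitting two values was used to study self-maps of complex configuration spaces by Lin \cite[Section 5]{Lin}; see also \cite{Feler}. Our bound for such functions is the usual proof of the Mason--Stothers inequality \cite{Mason, Stothers}. Averaging a quadratic form is classical, and so is the uniqueness of the invariant form on the sum-zero representation of a doubly transitive group (compare \cite[Exercise 2.6]{Serre}). What seems to be new is their combination, which makes it unnecessary to classify the functions omitting two values. Everything we need from these sources is proved below.

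\section{Drinfeld's half-space and its lattice of units}

Let $\V$ be a finite-dimensional vector space over a finite field $k$. We put $\pv=\mathrm{Proj}(\mathrm{Sym}^\bullet\V)$, so that elements of $\V$ are linear forms on $\pv$. Then $\Omega(\V)$ is the open subscheme on which no non-zero element of $\V$ vanishes. For a field extension $\K/k$ we write $\Omega(\V)_\K=\Omega(\V)\otimes_k\K$. Here is the statement to be proved.

\begin{thm}[{\cite[Theorem 1.1]{RTW}}]\label{main-theorem}
\leavevmode
\begin{itemize}
\item[(i)] Restriction to $\Omega(\V)$ is an isomorphism from $\PGL(\V)=\Aut_k(\pv)$ onto $\Aut_k(\Omega(\V))$.
\item[(ii)] For any field extension $\K/k$, the natural homomorphism
$$\PGL(\V)\longrightarrow\Aut_\K\bigl(\Omega(\V)_\K\bigr)$$
is bijective.
\end{itemize}
\end{thm}

Part (i) is the case $\K=k$ of part (ii), so we fix an arbitrary extension $\K$ once and for all. All the groups are trivial when $\dim\V\leqslant1$, and we suppose that $\dim\V=n+1\geqslant2$.

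Choose a basis $x_0,\ldots,x_n$ of $\V$ and put $\R=\K[x_0,\ldots,x_n]$. Let $\ell_1,\ldots,\ell_\N\in\V$ be generators of the distinct lines of $\V$, and let $\rP=\ell_1\cdots\ell_\N$. Then $\Omega(\V)_\K=\mathrm{Spec}\,\A$, where $\A$ is the degree zero part of $\R[1/\rP]$. The $\K$-algebra $\A$ is generated by the quotients $v/w$ of non-zero elements of $\V$, and its field of fractions is $\F=\K(x_1/x_0,\ldots,x_n/x_0)$. An element $g\in\GL(\V)$ acts by $g^*(v/w)=g^{-1}(v)/g^{-1}(w)$.

The $\ell_i$ are pairwise non-associate primes of the factorial ring $\R$. Hence the units of $\A$ are exactly the functions
\begin{equation}\label{eq-unit}
u=c\,\ell_1^{m_1}\cdots\ell_\N^{m_\N},\qquad c\in\K^\times,\quad m_i\in\mathbf{Z},\quad \sum_i m_i=0,
\end{equation}
and this expression is unique. We write $\dv(u)=(m_1,\ldots,m_\N)$.

\begin{defn}
The \emph{lattice of units} is
$$\Lambda=\Bigl\{m\in\mathbf{Z}^\N : \sum_i m_i=0\Bigr\},$$
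identified with $\A^\times/\K^\times$ by means of $\dv$ and endowed with the quadratic form $|m|^2=\sum_i m_i^2$. A \emph{root} is an element $m\in\Lambda$ with $|m|^2=2$.
\end{defn}

In terms of the standard basis $(\varepsilon_i)$ of $\mathbf{Z}^\N$, the roots are the vectors $\varepsilon_i-\varepsilon_j$ with $i\neq j$. In other words, they are the vectors $\dv(v/w)$ with $v,w\in\V$ linearly independent. They generate $\Lambda$.

Let $\varphi$ be a $\K$-automorphism of $\Omega(\V)_\K$, or more generally a dominant $\K$-endomorphism. It induces an injective endomorphism of the $\K$-algebra $\A$, and hence an endomorphism of $\Lambda$. We denote both by $\varphi^*$.

\begin{prop}\label{prop-roots}
If $\varphi^*$ maps roots to roots, then $\varphi$ is induced by an element of $\PGL(\V)$.
\end{prop}

\begin{proof}
Let $v,w\in\V$ be independent. By hypothesis $\varphi^*(v/w)=ca/b$, with $c\in\K^\times$ and $a,b\in\V$ independent. The function $(ca+b)/b=\varphi^*((v+w)/w)$ is a unit, so the linear form $ca+b$ is proportional to an element of $\V$. Comparing coordinates in a basis of $\V$ containing $a$ and $b$, we find $c\in k$. Absorbing $c$ into $a$, we obtain:
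\begin{itemize}
\item[$(*)$] \emph{if $v,w\in\V$ are independent, then $\varphi^*(v/w)$ is a quotient of two independent elements of $\V$.}
\end{itemize}

Now write $\varphi^*(x_1/x_0)=a/b$ as in $(*)$, and consider the injective $k$-linear map
$$\psi:\V\longrightarrow\R[1/\rP],\qquad \psi(v)=b\cdot\varphi^*(v/x_0).$$
We claim that $\psi(\V)\subset\V$. We have $\psi(x_0)=b$ and $\psi(x_1)=a$. For $i\geqslant2$, write $\varphi^*(x_i/x_0)=a'/b'$ as in $(*)$. Then
$$\varphi^*\Bigl(\frac{x_i}{x_1}\Bigr)=\frac{a'\,b}{b'\,a}
\qquad\text{and}\qquad
\varphi^*\Bigl(\frac{x_i}{x_1+x_0}\Bigr)=\frac{a'\,b}{b'\,(a+b)}.$$
By $(*)$, a linear factor cancels in each of these two fractions. Note that $a'$ is not proportional to $b'$, and that $b$ is proportional neither to $a$ nor to $a+b$. If $b$ were not proportional to $b'$, then $a'$ would therefore be proportional to both $a$ and $a+b$, which is impossible. Thus $b/b'\in k^\times$, and $\psi(x_i)=(b/b')\,a'$ lies in $\V$.

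It follows that $\psi\in\GL(\V)$. Since $\varphi^*(v/w)=\psi(v)/\psi(w)$ for all non-zero $v,w\in\V$, the morphism $\varphi$ is induced by $\psi^{-1}$.
\end{proof}

It remains to show that every automorphism preserves the roots. We do so in two steps.

\section{Step 1 -- The unit equation}

Let $\rG\subset\GL(\Lambda)$ be the group of all maps $\varphi^*$ with $\varphi\in\Aut_\K(\Omega(\V)_\K)$.

\begin{prop}\label{prop-finite}
The group $\rG$ is finite.
\end{prop}

To see this, we exhibit a finite generating set of $\Lambda$ which is intrinsically attached to the $\K$-algebra $\A$. For $u\in\F$, we write $du\neq0$ if $\delta(u)\neq0$ for some $\K$-derivation $\delta$ of $\F$. Put
$$\rU=\{u\in\A^\times : 1+u\in\A^\times\ \text{and}\ du\neq0\},\qquad \rS=\dv(\rU)\subset\Lambda.$$

\begin{lemma}\label{lemma-finite}
The set $\rS$ is finite and contains all roots.
\end{lemma}

\begin{proof}
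If $v,w\in\V$ are independent, then $1+v/w=(v+w)/w$ is a unit. Moreover $d(v/w)\neq0$, because $v/w$ is part of a system of affine coordinates. Hence $\rS$ contains the roots.

Let $u\in\rU$, written as in \eqref{eq-unit}. The $\K$-derivations of $\F$ are spanned over $\F$ by the partial derivatives with respect to the coordinates $x_j/x_0$, that is, by the operators $x_0\,\partial/\partial x_j$ for $1\leqslant j\leqslant n$. We can thus choose $\partial=\partial/\partial x_j$ with $\partial u\neq0$. As each $\partial\ell_i$ is a constant,
$$\B=\rP\,\frac{\partial u}{u}=\sum_i m_i\,(\partial\ell_i)\,\frac{\rP}{\ell_i}$$
is a non-zero homogeneous polynomial of degree $\N-1$. The same computation for the unit $1+u$ shows that this is also true of
$$\rC=\rP\,\frac{\partial(1+u)}{1+u}=\rP\,\frac{\partial u}{1+u}.$$
From $u\B=(1+u)\rC$ we get $u(\B-\rC)=\rC$. So $u$ is the quotient of two non-zero polynomials of degree $\N-1$, and unique factorization gives $|m_i|\leqslant\N-1$ for every $i$.
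\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-finite}]
Every automorphism of the $\K$-algebra $\A$ preserves $\rU$. Hence $\rG$ acts on the finite set $\rS$, and the action is faithful because $\rS$ generates $\Lambda$.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item The condition $du\neq0$ serves to exclude solutions such as $(v/w)^{p^r}$ for $r\geqslant1$, where $p$ is the characteristic of $k$.
\item In general $\rS$ contains other vectors besides the roots. For example, if $k=\mathbf{F}_2$ and $x,y,z\in\V$ are independent, then $\rU$ contains
$$u=\frac{x(y+z)}{y(x+z)},\qquad\text{for which}\qquad 1+u=\frac{z(x+y)}{y(x+z)}.$$
This is why a second step is needed.
\end{enumerate}
\end{remark}

\section{Step 2 -- An invariant quadratic form}

The second step concerns only the lattice $\Lambda$.

\begin{lemma}\label{lemma-average}
Let $\Gamma$ be a finite subgroup of $\GL(\Lambda)$ such that all roots lie in a single $\Gamma$-orbit. Then $\Gamma$ preserves the form $|\cdot|^2$. In particular, it maps roots to roots.
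\end{lemma}

\begin{proof}
The quadratic form
$$\Q(m)=\sum_{\gamma\in\Gamma}|\gamma m|^2$$
is positive definite and $\Gamma$-invariant. It therefore takes the same value $2\lambda>0$ at all roots, and the quadratic form $\Q_0=\Q-\lambda|\cdot|^2$ vanishes at all roots.

The roots $\alpha_i=\varepsilon_i-\varepsilon_\N$, for $1\leqslant i<\N$, form a basis of $\Lambda$, and each $\alpha_i-\alpha_j$ is a root or zero. So the symmetric bilinear form $\beta$ associated with $\Q_0$ satisfies
$$2\beta(\alpha_i,\alpha_j)=\Q_0(\alpha_i)+\Q_0(\alpha_j)-\Q_0(\alpha_i-\alpha_j)=0$$
for all $i,j$. Hence $\Q_0=0$, and $|\cdot|^2=\lambda^{-1}\Q$ is $\Gamma$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-theorem}]
The group $\GL(\V)$ is transitive on ordered pairs of independent vectors, so all roots lie in a single orbit of $\rG$. This group is finite by Proposition \ref{prop-finite}, hence it maps roots to roots by Lemma \ref{lemma-average}. By Proposition \ref{prop-roots}, every $\K$-automorphism of $\Omega(\V)_\K$ comes from $\PGL(\V)$.

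For injectivity, suppose that $g\in\GL(\V)$ acts trivially on $\Omega(\V)_\K$. Then $g(v)/g(w)=v/w$ for all independent $v,w\in\V$. By unique factorization $g$ stabilizes every line of $\V$, so it is a scalar.
\end{proof}

\section{Extension to separable endomorphisms}

The same argument recovers a stronger statement, due to Langer \cite[Theorem 1.1]{Langer} for $\K=k$; see \cite[Theorems A and C]{Muller} for arbitrary $\K$.

\begin{prop}
Let $\varphi$ be a dominant $\K$-endomorphism of $\Omega(\V)_\K$ such that the finite extension $\F/\varphi^*\F$ is separable. Then $\varphi$ is induced by an element of $\PGL(\V)$.
\end{prop}

\begin{proof}
By separability, every $\K$-derivation of $\varphi^*\F$ extends to $\F$. Hence $\varphi^*(\rU)\subset\rU$ and $\varphi^*(\rS)\subset\rS$. The map $\varphi^*$ is injective on $\Lambda$, since $\varphi^*(u)=c\in\K^\times$ implies $\varphi^*(u-c)=0$ and so $u=c$. It therefore permutes the finite generating set $\rS$, and belongs to the stabilizer $\Gamma$ of $\rS$ in $\GL(\Lambda)$. The group $\Gamma$ is finite and contains $\rG$, so we conclude by Lemma \ref{lemma-average} and Proposition \ref{prop-roots}.
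\end{proof}

\begin{thebibliography}{RTW13}

\bibitem[DOR10]{DOR} J.-F. Dat, S. Orlik and M. Rapoport, \emph{Period domains over finite and $p$-adic fields}, Cambridge Tracts in Mathematics 183, Cambridge University Press, 2010.

\bibitem[Fel06]{Feler} Y. Feler, \emph{Spaces of geometrically generic configurations}, arXiv:math/0601362.

\bibitem[KW17]{KW} \c{S}. Kurul and A. Werner, \emph{On endomorphisms of arrangement complements}, arXiv:1708.06260.

\bibitem[Lan17]{Langer} A. Langer, \emph{Birational geometry of compactifications of Drinfeld half-spaces over a finite field}, arXiv:1711.05281.

\bibitem[Lin04]{Lin} V. Lin, \emph{Configuration spaces of $\mathbf{C}$ and $\mathbf{CP}^1$: some analytic properties}, arXiv:math/0403120.

\bibitem[Mas84]{Mason} R. C. Mason, \emph{Diophantine equations over function fields}, London Math. Soc. Lecture Note Series 96, Cambridge University Press, 1984.

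\bibitem[Mul26]{Muller} J. Muller, \emph{Automorphisms of Coxeter varieties}, arXiv:2612.24286.

\bibitem[RTW13]{RTW} B. R\'emy, A. Thuillier and A. Werner, \emph{Automorphisms of Drinfeld half-spaces over a finite field}, Compositio Math. \textbf{149} (2013), 1211--1224; arXiv:1206.1008.

\bibitem[Ser77]{Serre} J.-P. Serre, \emph{Linear representations of finite groups}, Graduate Texts in Mathematics 42, Springer, 1977.

\bibitem[Sto81]{Stothers} W. W. Stothers, \emph{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford (2) \textbf{32} (1981), 349--370.

\end{thebibliography}

\end{document}
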